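\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\esssup}{esssup}
\DeclareMathOperator{\essinf}{essinf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quenched stable laws and local limit theorems for random intermittent dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random compositions of Liverani--Saussol--Vaienti maps whose parameters have an arbitrary bounded distribution with essential infimum $\alpha\in(0,1)$. We assume only that the parameters equidistribute at some polynomial rate. For almost every realization, we prove that normalized Birkhoff sums of Lipschitz observables converge to a $1/\alpha$-stable L\'evy process if $\alpha>1/2$, and to a Brownian motion if $\alpha\le1/2$. We then prove quenched local limit theorems in all of these regimes. When the essential supremum of the parameters is below $1/2$, the local limit theorem holds over every ergodic base. For nonconstant i.i.d.\ parameters, we obtain a nondegenerate limit law and a local limit theorem for every nonconstant Lipschitz observable.
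\end{abstract}

\section{Introduction}

The interval maps $T_\gamma$ of Liverani, Saussol and Vaienti~\cite{LSV} (LSV maps) are the standard model of intermittency. They expand everywhere except at a neutral fixed point at the origin, and the parameter $\gamma$ governs how long orbits are held there. For a single map, the fluctuations of Birkhoff sums were described by Gou\"ezel~\cite{G1}. For a typical observable they are Gaussian of size $\sqrt n$ if $\gamma<1/2$, Gaussian of size $\sqrt{n\log n}$ if $\gamma=1/2$, and stable of size $n^\gamma$ if $1/2<\gamma<1$. The functional stable law is due to Melbourne and Zweim\"uller~\cite{MZ}. The local limit theorem for $\gamma<1/2$ was proved in~\cite{G2}. Stable local limit theorems were obtained recently by Melbourne, P\`ene and Terhesiu~\cite{MPT}, for deterministic maps with several neutral fixed points.

For compositions with a random parameter $\beta$, one would like to have the same description for almost every realization. Memory loss has been studied in detail~\cite{AHNTV,BBR,KL,KL2}, and so has the quenched central limit theorem (CLT) with normalization $\sqrt n$~\cite{NPT,NTV,Su}. Dragi\v cevi\'c and Lepp\"anen~\cite{DL} prove it over any ergodic base when $\esssup\beta<1/2$, and beyond this range for observables that are centered in each fiber and vanish at the origin. Dragi\v cevi\'c, Hafouta and Lepp\"anen~\cite{DHL} prove it over mixing bases when $\essinf\beta<1/2$ and $\esssup\beta<1$.

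To our knowledge, the rest of the description has been missing. Stable laws for regular observables are known only in the annealed sense, for i.i.d.\ parameters with particular distributions~\cite{BB,BQT}. The quenched stable laws of~\cite{ANT} are caused by singularities of the observable and not by intermittency. Quenched local limit theorems are available for systems with exponential memory loss or exponential return time tails~\cite{DFGV,DS,H,HK}, which excludes LSV maps.

In this paper we supply both missing parts. Theorem~\ref{stable} is the quenched functional stable law, together with the nonstandard CLT at the threshold. It allows any bounded distribution of $\beta$ with $1/2\le\essinf\beta<1$, including values above $1$, and it gives the normalization explicitly. The base need not be mixing. It only has to equidistribute the parameters at a polynomial rate, and Remark~\ref{counter} shows that ergodicity alone is not enough. Theorem~\ref{clt} covers the diffusive cases by the same method.

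Our second main result, Theorem~\ref{llt}, says that for nonarithmetic observables \emph{every} nonatomic quenched limit law with a regularly varying normalization of index in $(0,1)$ implies the corresponding local limit theorem. In particular, it gives a local CLT over an arbitrary ergodic base when $\esssup\beta<1/2$. Finally, Theorem~\ref{mixing} shows that for nonconstant i.i.d.\ or rapidly mixing parameters these results cover all nonconstant Lipschitz observables.

We work with random times at which the conditional law of the orbit is exactly Lebesgue measure. This type of regeneration comes from Korepanov~\cite{Ko} and Korepanov--Lepp\"anen~\cite{KL}, and we build it on the cone of~\cite{LSV}. We center the sums between regenerations by a corrector, as is done for random walks in random environments~\cite{Kz}, and then use martingale limit theory. The main new tool for the local theorem is Lemma~\ref{killing}. It converts cancellation in time windows of length $M$ into the bound $O(M/n)$ for the characteristic function. This bound is weak, but it is integrable over the frequencies, and it requires no spectral gap. At small frequencies the cancellation is supplied by the limit law itself.

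\paragraph{Convention.} The letters $C,c$ stand for positive constants, and $\ve$ for an arbitrarily small positive number. All three may vary between occurrences. Statements involving $\omega$ hold on an invariant set of full measure. We use Karamata's theorem and Potter's bounds for regularly varying functions as in~\cite[Section 1.5]{BGT}.

\section{Quenched stable laws for random LSV maps}\label{sec:stable}

Let $\sigma$ be an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\mathcal F,\bP)$. We write $\bE$ for integration with respect to $\bP$, and $m$ for Lebesgue measure on $[0,1]$. For $\gamma>0$ let
\[
T_\gamma(x)=\begin{cases}x(1+(2x)^\gamma)&0\le x<\frac12,\\ 2x-1&\frac12\le x\le1.\end{cases}
\]
Let $\beta\colon\Omega\to(0,\infty)$ be measurable, with
\[
\alpha:=\essinf\beta,\qquad B:=\esssup\beta<\infty .
\]
Let $(\omega,x)\mapsto\varphi_\omega(x)\in\mathbb R$ be measurable, with $\esssup_\omega(\|\varphi_\omega\|_\infty+\Lip\varphi_\omega)<\infty$.

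We usually suppress $\omega$, and a subscript $k\in\mathbb Z$ means evaluation at $\sigma^k\omega$. Thus $\beta_k=\beta(\sigma^k\omega)$ and $\varphi_k=\varphi_{\sigma^k\omega}$. Orbits and Birkhoff sums are
\[
x_{k+1}=T_{\beta_k}(x_k),\qquad S_{s,t}=\sum_{k=s}^{t-1}\varphi_k(x_k),\qquad S_n=S_{0,n}.
\]
The inverse branches of $T_{\beta_k}$ are $g_k\colon[0,1]\to[0,\frac12]$ and $g_+(x)=(1+x)/2$. Its transfer operator is $\cL_k=N_k+Q$, where $N_kf=g_k'\,f\circ g_k$ and $Qf=\frac12f\circ g_+$. Put
\[
\cL_{s,t}=\cL_{t-1}\cdots\cL_s,\qquad z_{s,t}=g_s\circ\dots\circ g_{t-1}(1),\qquad z_n=z_{0,n}.
\]
Then $x_s,\dots,x_{t-1}<\frac12$ if and only if $x_s<z_{s,t}$. For a constant parameter $\gamma$ it is standard that $z_n\asymp n^{-1/\gamma}$. The left inverse branch increases with $\gamma$, so
\begin{equation}\label{compare}
z_n\le Cn^{-1/B},\qquad\text{and}\qquad z_n\ge cn^{-1/\alpha}\quad\text{if }\alpha>0.
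\end{equation}

We call $K\colon\Omega\to[1,\infty)$ \emph{moderate} if $K\in L^r(\bP)$ for all $r<\infty$. The letter $K$ always denotes a moderate function, which may vary between occurrences. Since $\sup_kK_k(1+|k|)^{-\ve}$ is again moderate, we may always assume that
\begin{equation}\label{temper}
K_s\le(1+|t-s|)^\ve K_t\qquad(s,t\in\mathbb Z).
\end{equation}
Our standing assumption is the following.
\begin{itemize}
\item[(H)] There is $p>1$ such that $z_n\le Kn^{-p}$ for all $n\ge1$.
\end{itemize}
Let $p_*$ be the supremum of such exponents. From now on $p$ is an arbitrary number in $(1,p_*)$, so that factors $n^\ve$ can be absorbed into $n^{-p}$. If $B<1$, then by~\eqref{compare} assumption (H) holds over every ergodic base, with $p_*\ge1/B$. For stable laws we use a quantitative form of ergodicity.
\begin{itemize}
\item[(E)] We have $0<\alpha<1$, and there are $\delta>0$ and a moderate $K$ such that for all Lipschitz $f\colon[\alpha,B]\to\mathbb R$ and all $n\ge1$,
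\[
\Big|\frac1n\sum_{k=0}^{n-1}f(\beta_k)-\bE f(\beta)\Big|\le Kn^{-\delta}\Lip f .
\]
\end{itemize}
This holds for i.i.d.\ and rapidly mixing parameters (Theorem~\ref{mixing}). By the Erd\H os--Tur\'an and Koksma inequalities, it also holds for Lipschitz $\beta$ over a Diophantine circle rotation. Define
\[
D(x)=\bE\,(2x)^\beta\quad(0<x\le\tfrac12),\qquad q(x)=D^{-1}\big(\min\{1,(\alpha x)^{-1}\}\big)\quad(x>0).
\]

\begin{proposition}\label{zasym}
Assume {\rm(E)}. Then $q$ is regularly varying with index $-1/\alpha$, $z_n/q(n)\to1$, and $z_n\le Kq(n)$. In particular, {\rm(H)} holds with $p_*=1/\alpha$.
\end{proposition}

The proof is in Appendix B. Asymptotics of this kind for particular i.i.d.\ laws appear in~\cite{BB,BBR,BQT}. Under (H) there is a unique equivariant family of absolutely continuous probability measures $\mu_\omega=h_\omega m$, and $h_\omega$ is positive and continuous on $(0,1]$ (Proposition~\ref{acim}). Set
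\[
\bar S_n=S_n-\sum_{k=0}^{n-1}\mu_k(\varphi_k),\qquad \kappa=\bE\big[\varphi_\omega(0)-\mu_\omega(\varphi_\omega)\big],\qquad\lambda=\tfrac12\,\bE\,h_\omega(\tfrac12).
\]

\begin{theorem}\label{stable}
Assume {\rm(E)} and $\alpha\ge1/2$. For $\bP$-a.e.\ $\omega$ and every absolutely continuous law of $x_0$, the process $(a_n^{-1}\bar S_{\lfloor nt\rfloor})_{t\in[0,1]}$ converges in distribution to $\kappa\cZ$ in the Skorokhod $M_1$ topology, where $a_n$ and $\cZ$ are as follows.
\begin{itemize}
\item[(i)] If $\alpha>1/2$, then $a_n=\big(\alpha\,\bE(2/n)^\beta\big)^{-1}$, and $\cZ$ is the $1/\alpha$-stable L\'evy process with
\[
Ee^{i\xi\cZ(t)}=\exp\Big(\frac{t\lambda}{\alpha}\int_0^\infty(e^{i\xi x}-1-i\xi x)\,x^{-1-1/\alpha}\,dx\Big).
\]
\item[(ii)] If $\alpha=1/2$, then $a_n\to\infty$ satisfies $a_n^2\sim2n\int_0^{a_n}xq(x)\,dx$, and $\cZ$ is a Brownian motion with variance $\lambda$.
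\end{itemize}
\end{theorem}

\begin{remark}
In both cases $a_n$ is regularly varying with index $\alpha$, and $a_n/\sqrt n\to\infty$ by~\eqref{compare}. In (i), if $\beta$ has an atom at $\alpha$, then $a_n\sim(n/2)^\alpha/(\alpha\bP(\beta=\alpha))$. If $\beta$ is uniform on $[\alpha,B]$, then $a_n\sim\alpha^{-1}(B-\alpha)(n/2)^\alpha\log n$.
\end{remark}

The next two subsections use only (H).

\subsection{Renewal times}

Let $\cC$ be the convex cone of positive integrable functions $f$ on $(0,1]$ such that $f$ is nonincreasing and $x^{1+B}f$ is nondecreasing. Equivalently, $f$ is locally Lipschitz and $0\le-xf'\le(1+B)f$. Put
\[
\theta=2^{-B-2},\qquad Q^1f=\theta\,m(Qf)\cdot1,\qquad Q^0=Q-Q^1 .
\]

\begin{lemma}\label{cone}
The operators $N_k,Q^0,Q^1$ preserve $\cC$. Moreover, $Q^if\le\theta^{-1}m(Q^if)$ for $f\in\cC$ and $i=0,1$.
\end{lemma}

\begin{proof}
Write $\gamma=\beta_k$, $y=g_k(x)$ and $v=\gamma(2y)^\gamma/T_\gamma'(y)\in(0,1)$. Then $x/(yT_\gamma'(y))=1-v$ and $yT_\gamma''(y)/T_\gamma'(y)=(1+\gamma)v$. Hence
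\[
-\frac{x(N_kf)'(x)}{N_kf(x)}=(1-v)\Big((1+\gamma)v-\frac{yf'(y)}{f(y)}\Big)\in\big[0,(1+B)(1-v^2)\big].
\]
Next, $0\le-x(Qf)'\le(1+B)\frac{x}{1+x}Qf\le\frac12(1+B)Qf$ and $\sup Qf\le(2\theta)^{-1}\inf Qf$. The last inequality gives $Q^0f\ge\frac12Qf$. Since $(Q^0f)'=(Qf)'$, the remaining claims follow.
\end{proof}

We code orbits by words in a \emph{left letter} $\ell$ and two \emph{right letters} $0,1$. At time $k$ these letters correspond to the operators $N_k,Q^0,Q^1$ and to the inverse branches $G_k=g_k,g_+,g_+$, respectively. For a word $w=w_s\dots w_{t-1}$, let $\cL^w$ be the composition of its operators, applied in the order of time, and let
\[
G_w=G_s\circ\dots\circ G_{t-1},\qquad\Phi_w=\sum_{k=s}^{t-1}\varphi_k\circ G_k\circ\dots\circ G_{t-1}.
\]

Let $x_s$ have a probability density $f_s\in\cC$. Generate letters and densities recursively. If $x_k<\frac12$, put $w_k=\ell$. Otherwise choose $w_k=i\in\{0,1\}$ with probability $(Q^if_k/Qf_k)(x_{k+1})$. Then put $f_{k+1}=\cL^{w_k}f_k/m(\cL^{w_k}f_k)$. By induction,
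\[
P(w_s\dots w_{t-1}=w,\ x_t\in dx)=\cL^wf_s(x)\,dx .
\]
So $f_t$ is the density of $x_t$ given the preceding letters. On the event above, $x_s=G_w(x_t)$ and $S_{s,t}=\Phi_w(x_t)$. There are almost surely infinitely many right letters. They form an i.i.d.\ sequence in which $1$ has probability $\theta$.

We write $P_s,E_s$ when $f_s=1$. Call $t$ a \emph{renewal time} if $w_{t-1}=1$. Under $P_s$ we also count $s$ as a renewal time. At a renewal time $f_t=1$, so that, given the earlier letters, the process from time $t$ on has law $P_t$. Let $I_t$ be the indicator that $t$ is a renewal time, and let $u_{s,t}=P_s(I_t=1)$. Let $\rho_n$ be the first renewal time $\ge n$.

An \emph{excursion} is a possibly empty string of left letters followed by one right letter. A \emph{block} is the word between consecutive renewal times. Under $P_s$, let $R$ be the length of the first block and $\Gamma$ the number of its excursions. The variable $\Gamma$ is geometric with parameter $\theta$. By Lemma~\ref{cone}, $f_k\le\theta^{-1}$ whenever an excursion starts at $k$.

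\begin{lemma}\label{branches}
If $w=w_s\dots w_{t-1}$ ends with a right letter, then
\begin{equation}\label{lip}
\Lip G_w\le K_t(t-s)^{-p},\qquad\Lip\Phi_w\le K_t .
\end{equation}
There is a moderate $\Lambda$ with $\Lambda_s\le(1+|t-s|)\Lambda_t$ such that all these words satisfy
\begin{equation}\label{LY}
\Lambda_s\Lip G_w+\Lip\Phi_w\le\tfrac34\Lambda_t .
\end{equation}
\end{lemma}

\begin{proof}
If $w$ is one excursion, then $G_w=\hat g\circ g_+$, where $\hat g=g_s\circ\dots\circ g_{t-2}$ is concave and fixes $0$. Hence $\Lip G_w\le\hat g(\frac12)=z_{s,t}\le\frac12$. If $w$ has length $n$ and consists of $i$ excursions, one of them has length at least $n/i$. By (H) and~\eqref{temper},
\[
\Lip G_w\le2^{1-i}(1+n)^\ve K_t(n/i)^{-p}.
\]
This gives the first bound in~\eqref{lip}, and summation over the suffixes of $w$ gives the second. With~\eqref{compare} in place of (H), we get $\Lip G_w\le\min\{\frac12,Cn^{-1/B}\}$. For small $\ve$ this is at most $\frac23(1+n)^{-\ve}$. Take $K$ satisfying~\eqref{lip} and~\eqref{temper} with this $\ve$, and put $\Lambda=12K$.
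\end{proof}

\begin{lemma}\label{renewal}
For $n\ge1$ and $s<t$:
\begin{itemize}
\item[(a)] $P_s(R>n)\le K_sn^{-p}$;
\item[(b)] $u_{s,t}\ge1/K_t$;
\item[(c)] $\|\cL_{s,t}1-\cL_{s+1,t}1\|_{L^1(m)}\le K_s(t-s)^{-p}$.
\end{itemize}
\end{lemma}

For $B<1$, estimates like (c) are in~\cite{DHL,KL,KL2}. Since we allow $B\ge1$, we prove the lemma in Appendix A.

\begin{proposition}\label{acim}
There is a unique measurable family of probability densities with $\cL_kh_k=h_{k+1}$. It lies in $\cC$, and for $s\le t$,
\begin{equation}\label{memory}
\|\cL_{s,t}1-h_t\|_{L^1(m)}\le K_t(1+t-s)^{1-p}.
\end{equation}
Moreover, $\|\cL_{0,n}f-h_n\|_{L^1(m)}\to0$ for every probability density $f$.
\end{proposition}

\begin{proof}
By Lemma~\ref{renewal}(c) and~\eqref{temper}, the limit $h_t=\lim_{s\to-\infty}\cL_{s,t}1$ exists in $L^1(m)$ and satisfies~\eqref{memory}. It is equivariant. The logarithms of functions in $\cC$ are equi-Lipschitz on compact subsets of $(0,1]$. So the convergence is locally uniform and $h_t\in\cC$.

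The letters determine $x_0$. Hence under $P_0$ the variable $f(x_0)$ is the $L^1$ limit of its conditional expectations $F_i$ given the first $i$ blocks. Under $F_iP_0$, the density of $x_n$ is, up to an error tending to $0$ in $L^1(m)$, a mixture of the densities $\cL_{s,n}1$ with weights independent of $n$. Now~\eqref{memory} gives the last assertion. If $h'$ is another equivariant family, the stationary sequence $\|h'_n-h_n\|_{L^1(m)}$ tends to $0$, and so it vanishes.
\end{proof}

Up to an error $O(k)$, all the sums $S_n$ are functions of $x_k$. The last assertion of the proposition therefore shows that a distributional limit theorem with $a_n\to\infty$ holds for every absolutely continuous initial law once it holds for one. We also note that
\[
u_t:=\lim_{s\to-\infty}u_{s,t}=\theta\mu_{t-1}([\tfrac12,1])>0 .
\]
For $\nu\in\{m,\mu_\omega\}$, we write $P^\nu,E^\nu$ for the process started at time $0$ with law $\nu$. Thus $P^m=P_0$.

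\begin{lemma}\label{lln}
Let $w$ be a word of length $J$ ending with $1$. Let $I_k^w$ be the indicator of $w_{k-J}\dots w_{k-1}=w$, and let $u_k^w=m(\cL^wh_{k-J})$, with $w$ placed at these times. Let $F^{(n)}\to F$ a.e.\ on $\Omega$, with $|F^{(n)}|\le K$. Then for a.e.\ $\omega$,
\[
\frac1n\sum_{J\le k<nt}F^{(n)}(\sigma^k\omega)I_k^w\longrightarrow t\,\bE[Fu_0^w]
\]
in $P^\nu$-probability, uniformly in $t\in[0,1]$. Moreover, if $c<\bE u_0$, then
\begin{equation}\label{few}
P^\nu(I_1+\dots+I_n\le cn)=O\big(n^{\ve-\min\{p-1,1\}}\big).
\end{equation}
\end{lemma}

\begin{proof}
By the ergodic theorem for $\sup_{n\ge n_0}|F^{(n)}-F|$, whose mean tends to $0$ as $n_0\to\infty$, we may assume $F^{(n)}=F$. We may also assume $F\ge0$. By monotonicity it is then enough to consider a fixed $t$.

For $l\ge k+J$ we have $E^\nu[I_k^wI_l^w]=E^\nu[I_k^w]E_k[I_l^w]$ and $E_kI_l^w=m(\cL^w\cL_{k,l-J}1)$. So~\eqref{memory} gives
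\[
|E^\nu I_l^w-u_l^w|\le K_l\,l^{1-p},\qquad|\operatorname{Cov}(I_k^w,I_l^w)|\le K_l(1+l-k)^{1-p}\quad(k\le l).
\]
The mean of the normalized sum therefore converges by the ergodic theorem. By~\eqref{temper}, its variance is $O(n^{\ve-\min\{p-1,1\}})$. Chebyshev's inequality gives both assertions.
\end{proof}

\subsection{A martingale decomposition}

Let $\chi_{s,t}=E_sS_{s,t}$. By Lemma~\ref{renewal}(c), the difference
\[
\chi_{s,t}-\chi_{s+1,t}=m(\varphi_s)+\sum_{s<k<t}m\big(\varphi_k(\cL_{s,k}1-\cL_{s+1,k}1)\big)
\]
is bounded by $K_s$ and converges as $t\to\infty$. Its limit $c_s=c_0(\sigma^s\omega)$ is our corrector. Put
\[
A_n=\sum_{k=0}^{n-1}c_k,\qquad Y_{s,t}=\sum_{k=s}^{t-1}\big(\varphi_k(x_k)-c_k\big).
\]

\begin{lemma}\label{corrector}
We have $\bE c_0=\bE\mu_\omega(\varphi_\omega)$ and $E_sY_{s,s+R}=0$.
\end{lemma}

\begin{proof}
By stationarity,
\[
\bE(\chi_{0,n+1}-\chi_{1,n+1})=\bE(\chi_{0,n+1}-\chi_{0,n})=\bE\,m(\varphi_n\cL_{0,n}1).
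\]
Letting $n\to\infty$ and using~\eqref{memory} gives the first claim. For the second, take $s=0$. The renewal property gives $\chi_{0,n}=E_0[S_{R\wedge n}+\chi_{R\wedge n,n}]$, that is,
\[
E_0\sum_{0\le k<R\wedge n}\big(\varphi_k(x_k)-(\chi_{k,n}-\chi_{k+1,n})\big)=0 .
\]
The sum is bounded by $KR^{1+\ve}$, which is $P_0$-integrable. Let $n\to\infty$.
\end{proof}

Let $\delta_*$ be the infimum of those $\delta>0$ for which some moderate $K$ satisfies
\[
\Big|\sum_{k=0}^{n-1}(\varphi_k(0)-c_k)\Big|\le Kn^\delta\quad\text{for all }n.
\]
By~\eqref{temper}, $\delta_*\le1$. Let $\Gamma_{s,t}$ be the number of right letters at times in $[s,t)$. If $w_k,\dots,w_{j-1}$ are all left letters, then $x_k\le z_{k,j}\le K_j(j-k)^{-p}$. Summing over the maximal strings of left letters gives, for $0\le s\le t$,
\begin{equation}\label{near0}
\Big|S_{s,t}-\sum_{k=s}^{t-1}\varphi_k(0)\Big|\le C\sum_{k=s}^{t-1}x_k\le K(1+t)^\ve(1+\Gamma_{s,t}).
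\end{equation}
Consequently,
\begin{equation}\label{osc}
|Y_{s,t}|\le K(1+t)^\ve\big((t-s)^{\delta_*}+1+\Gamma_{s,t}\big).
\end{equation}

\begin{lemma}\label{center}
For $\nu\in\{m,\mu_\omega\}$ we have $|\nu(S_n)-A_n|\le Kn^{(\delta_*+1-p)_++\ve}$.
\end{lemma}

\begin{proof}
We have
\[
Y_{0,n}=Y_{0,\rho_1\wedge n}+\sum_{1\le k<n}I_kY_{k,\rho_{k+1}}-\one_{\{\rho_1<n\}}Y_{n,\rho_n}.
\]
The middle sum has mean zero by Lemma~\ref{corrector}. Decomposing according to the last renewal time before $1$, respectively $n$, Lemma~\ref{renewal}(a) gives, for $j\ge1$,
\begin{align*}
P^\nu(\rho_1>j)&\le\sum_{k\le0}P_k(R>j-k)\le Kj^{1-p},\\
P^\nu(\rho_1<n,\ \rho_n>n+j)&\le\sum_{1\le k<n}P_k(R>n+j-k)\le Kn^\ve\min\{j^{1-p},nj^{-p}\}.
\end{align*}
For $\nu=\mu_\omega$, the first line is obtained under $P_s$ and then by letting $s\to-\infty$. The variables $\Gamma_{0,\rho_1}$ and $\Gamma_{n,\rho_n}$ are dominated by a geometric variable. So by~\eqref{osc} and the Cauchy--Schwarz inequality, the two outer terms have expected modulus at most
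\[
Kn^\ve\Big(1+\sum_{j\le n}j^{\delta_*+\ve-1}j^{1-p}+n\sum_{j>n}j^{\delta_*+\ve-1}j^{-p}\Big).
\]
Since $\delta_*\le1<p$, this is the required bound.
\end{proof}

We now work under $P_0$. Let $\cG_n$ be generated by the letters before time $\rho_n$, and put $M_n=E_0[Y_{0,\rho_n}\mid\cG_n]$. Then $I_k$ is $\cG_k$-measurable, and $M_{k+1}=M_k$ if $I_k=0$. If $I_k=1$, then $S_k=\Psi_k(x_k)$, where $\Psi_k=\Phi_{w_0\dots w_{k-1}}$, and $M_k=m(\Psi_k)-A_k$. Hence
\begin{equation}\label{mart}
M_{k+1}-M_k=I_k(X_k+X_k'),
\end{equation}
where, conditioning on the block that starts at $k$ and treating $\Psi_k$ as fixed,
\[
X_k=E_k[Y_{k,k+R}\mid\text{block}],\qquad X_k'=E_k[\Psi_k(x_k)\mid\text{block}]-m(\Psi_k).
\]
Both $I_kX_k$ and $I_kX_k'$ are martingale differences. On $\{I_k=1\}$, the law of $X_k$ given $\cG_k$ depends only on $\sigma^k\omega$. On the same event,~\eqref{lip} gives
\begin{equation}\label{small}
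|X_k'|\le K_k,\qquad|M_k-Y_{0,k}|\le K_k .
\end{equation}

\subsection{Proof of Theorem~\ref{stable}}

Here we assume (E) and $\alpha\ge1/2$. By Potter's bounds, $q(x/b)\le Cb^3q(x)$ for $x>0$ and $b\ge1$.

\begin{lemma}\label{tail}
We have $P_0(R>x)\le Kq(x)$, and $P_0(R>x)/q(x)$ converges as $x\to\infty$ to a limit $\zeta(\omega)$ with $\bE[u_0\zeta]=\lambda$.
\end{lemma}

\begin{proof}
Let the $i$-th excursion of the first block start at $s_i$ and have length $n_i$. Put $n_i=0$ for $i>\Gamma$. On $\{\Gamma\ge i\}$, the conditional probability of $n_i>x$ given the earlier letters is the integral of $f_{s_i}$ over $[0,z_{s_i,s_i+\lfloor x\rfloor}]$. By Proposition~\ref{zasym}, it is asymptotic to $f_{s_i}(0)q(x)$ and bounded by $K_{s_i}q(x)$. Since $K_{s_i}\le KR^\ve$, the Cauchy--Schwarz inequality and dominated convergence give
\[
P_0(n_i>x)\le Ke^{-ci}q(x),\qquad P_0(n_i>x)/q(x)\to E_0[f_{s_i}(0);\Gamma\ge i].
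\]
They also give $P_0(n_i>x,\,n_j>x)\le Kq(x)E_0[R^\ve;n_i>x]=o(q(x))$ for $i<j$. As $\sum_i1/(2i^2)<1$,
\begin{equation}\label{rest}
P_0\Big(\sum_{i>L}n_i>x\Big)\le\sum_{i>L}P_0\Big(n_i>\frac{x}{2i^2}\Big)\le Kq(x)\sum_{i>L}i^6e^{-ci}.
\end{equation}
The case $L=0$ is the first claim.

The event $R>x$ contains the event $\max_{i\le L}n_i>x$. Conversely, if $R>x$ and $0<\eta<1$, then one of $n_1,\dots,n_L$ exceeds $(1-\eta)x$, or two of them exceed $\eta x/(2L)$, or $\sum_{i>L}n_i>\eta x/2$. Use the preceding estimates, and let $x\to\infty$, $L\to\infty$ and $\eta\to0$ in this order. This proves convergence, with
\[
\zeta=\sum_{k\ge0}b_{0,k},\qquad b_{j,k}=E_j[f_k(0);\text{ an excursion of the first block starts at }k].
\]
For $s<0$, decomposing according to the last renewal time $j\le0$ gives
\[
\tfrac12(\cL_{s,-1}1)(\tfrac12)=E_s[f_0(0);\,w_{-1}\ne\ell]=\sum_{s\le j\le0}u_{s,j}b_{j,0}.
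\]
Here $b_{j,0}\le\theta^{-1}P_j(R>-j)$ is summable in $j$. Letting $s\to-\infty$, we get $\frac12h_{-1}(\frac12)=\sum_{j\le0}u_jb_{j,0}$. Integration and stationarity give $\lambda=\bE[u_0\zeta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
It suffices to work under $P_0$. Since $2-1/\alpha<\alpha$, Lemma~\ref{center} allows us to replace $\bar S_j$ by $Y_{0,j}$.

\emph{The sum along one block.} Let $e(n)=\max_{j\le n}|\sum_{k=0}^{j-1}(\varphi_k(0)-c_k-\kappa)|$. By Lemma~\ref{corrector} and the ergodic theorem, $e(n)=o(n)$. By the $L^r$ maximal ergodic inequality, $e(n)\le Kn$. From~\eqref{near0},
\begin{equation}\label{linear}
\max_{j\le R}|Y_{0,j}-\kappa j|\le\Xi:=e(R)+K\Gamma R^\ve,\qquad\text{and so}\qquad|X_0-\kappa R|\le\Xi .
\end{equation}
For small $\ve$ we have $P_0(\Gamma R^\ve>x)\le Kx^{-3}$. By Lemma~\ref{tail}, it follows that $P_0(\Xi>x)$ is $o(q(x))$ and is at most $Kq(x)$. Therefore
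\[
P_0(\pm X_0>x)/q(x)\to\zeta\,(\kappa_\pm)^{1/\alpha},\qquad P_0(|X_0|>x)\le Kq(x),
\]
where $\kappa_\pm$ are the positive and negative parts of $\kappa$.

Let $f$ be continuous with $|f(x)|\le C\min\{|x|,x^2\}$, and suppose that $f(x)/x^2$ has a limit at $0$. Put
\[
\mathcal Af=\frac1\alpha\int_0^\infty f(\kappa x)x^{-1-1/\alpha}dx\quad(\alpha>\tfrac12),\qquad\mathcal Af=\kappa^2\lim_{x\to0}\frac{f(x)}{x^2}\quad(\alpha=\tfrac12).
\]
In case (i), $nq(a_n)=1$. In case (ii), $\int_0^xyq(y)\,dy$ is slowly varying and unbounded, and $nq(a_n)\to0$. In both cases the tail estimates and Karamata's theorem give
\[
nE_0f(X_0/a_n)\to\zeta\mathcal Af,\qquad nE_0|f(X_0/a_n)|\le K.
\]

\emph{Convergence of the martingale.} Let $V_{n,k}=I_kX_k/a_n$. By Lemmas~\ref{lln} and~\ref{tail}, for a.e.\ $\omega$,
\begin{equation}\label{char}
\sum_{0\le k<nt}E_0[f(V_{n,k})\mid\cG_k]\to t\lambda\mathcal Af
\end{equation}
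in probability, uniformly in $t$.

We use the following criterion~\cite[Theorems VIII.2.17 and VIII.2.29]{JS}. Write $\langle x\rangle=\max\{-1,\min\{x,1\}\}$. Consider the sums over $k<nt$ of the conditional means of $\langle V_{n,k}\rangle$, of their conditional variances, and of the conditional means of $f(V_{n,k})$. Here $f$ ranges over a countable convergence-determining family of bounded continuous functions vanishing near $0$. If these sums converge in probability, uniformly in $t$, to the corresponding characteristics of a L\'evy process, then the partial sums of $V_{n,k}$ converge to that process in the $J_1$ topology.

The variables $V_{n,k}$ have conditional mean zero. Hence the squared conditional means of $\langle V_{n,k}\rangle$ sum to at most $n^{-2}\sum_{k<n}K_k^2\to0$. The hypotheses of the criterion now follow from~\eqref{char}, applied to $\langle x\rangle-x$, to $\langle x\rangle^2$ and to the countable family. Thus, with $M'_j=\sum_{k<j}I_kX_k$, the process $a_n^{-1}M'_{\lfloor nt\rfloor}$ converges to $\kappa\cZ$.

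\emph{Comparison with the Birkhoff sums.} All estimates in this step hold in probability. By~\eqref{mart}, \eqref{small} and Doob's inequality, $Y_{0,k}-M_k'=O(\sqrt n)=o(a_n)$, uniformly over the renewal times $k\le n$. For $\eta>0$, the functions $nP_0(\Xi>\eta a_n)$ tend to $0$ and are bounded by $K$. By Lemma~\ref{lln}, every block starting before $n$ therefore has $\Xi\le\eta a_n$, with probability tending to $1$. By~\eqref{linear}, $Y_{0,\cdot}$ is then uniformly within $o(a_n)$ of the linear interpolation of $M'$ between renewal times.

By Lemma~\ref{renewal}(a), the longest block starting before $n$ has length $o(n)$. By the same lemma, the block containing $n$ has length at most $n^{1/4}$ with probability tending to $1$, so it contributes $o(a_n)$. On each other block, the interpolation and the completed graph of $M'$ traverse the same interval monotonically. After rescaling, their $M_1$ distance thus tends to $0$.
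\end{proof}

\begin{remark}\label{counter}
Ergodicity cannot replace (E). Take $\frac12<\alpha<B<1$ and $\varphi(x)=x$. Let $(\beta_k)$ be the stationary process that alternates between runs of $\alpha$ and runs of $B$, whose lengths are i.i.d.\ with tail $L^{-b}$, where $1<b<B/\alpha$. Fix $\alpha/B<\gamma<1/b$. By the Borel--Cantelli lemma, for all large $n$ the interval $[0,n]$ contains a stretch of length $\lfloor n^\gamma\rfloor$ on which $\beta_k=B$.

Since $B<1$, the functions $K$ in Lemmas~\ref{branches} and~\ref{renewal} are constant. So both ends of the stretch are renewal times with probability bounded below. Given this event, $S_n$ is within $O(1)$ of a sum of three independent variables. By Theorem~\ref{stable} for the constant parameter $B$, the middle one gives vanishing mass to intervals of length $o(n^{\gamma B})$. As $\gamma B>\alpha$, no centering makes $S_n/a_n$ tight if $a_n$ has index $\alpha$.
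\end{remark}

\section{The diffusive case}

The next theorem overlaps with the CLTs of~\cite{DHL,DL,Su}. We need it in a form that allows $B\ge1$, nonmixing bases, and the case $\kappa=0$ of Theorem~\ref{mixing}.

\begin{theorem}\label{clt}
Assume {\rm(H)}. Suppose that for some $0<\delta<p_*/2$,
\begin{equation}\label{V}
\Big|\sum_{k=0}^{n-1}\big(\varphi_k(0)-\mu_k(\varphi_k)\big)\Big|\le Kn^\delta\quad\text{for all }n.
\end{equation}
Then there is $\Sigma^2\ge0$ such that, for a.e.\ $\omega$ and every absolutely continuous law of $x_0$, the process $n^{-1/2}\bar S_{\lfloor nt\rfloor}$ converges in distribution to a Brownian motion with variance $\Sigma^2$.
\end{theorem}

Condition~\eqref{V} is automatic, with $\delta=1$, if $p_*>2$. This is the case if $B<1/2$, and also if (E) holds with $\alpha<1/2$.

\begin{proof}
Take $p>2\delta$. Lemma~\ref{center} and~\eqref{V} give $\delta_*\le\max\{\delta,\delta_*+1-p\}$, so $\delta_*\le\delta$. Since $\delta+1-p<1/2$, the same lemma lets us replace $\bar S_j$ by $Y_{0,j}$. By~\eqref{osc} and Lemma~\ref{renewal}(a),
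\[
E_0\max_{j\le R}|Y_{0,j}|^{2+\ve}\le K .
\]
Together with~\eqref{small}, this gives the Lyapunov condition for $M_n$. It also gives $\max_{j\le n}|Y_{0,j}-M_j|=o(\sqrt n)$ in probability. By the functional CLT for martingales, it remains to show that
\[
\frac1n\sum_{k=0}^{n-1}I_kE_0[(X_k+X_k')^2\mid\cG_k]
\]
converges in probability to a constant independent of $\omega$.

In the definition of $X_k'$, replace $\Psi_k$ by $\Phi_w$, where $w=w_{k-J}\dots w_{k-1}$. By~\eqref{lip}, this changes $X_k'$, and hence the $k$-th summand, by at most $K_kJ^{1-p}$. The modified summand has the form $\sum_wF^w(\sigma^k\omega)I_k^w$, a finite sum with $0\le F^w\le K$. By Lemma~\ref{lln}, its averages converge to a constant. Letting $J\to\infty$ completes the proof.
\end{proof}

\section{Local limit theorems}

We call $\varphi$ \emph{arithmetic} if
\begin{equation}\label{arith}
\varphi_\omega=v(\omega)+b\,j(\omega)\one_{[0,1/2)}+H_{\sigma\omega}\circ T_{\beta(\omega)}-H_\omega\quad\text{for a.e. }\omega,
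\end{equation}
for some $b>0$, measurable $v\colon\Omega\to\mathbb R$ and $j\colon\Omega\to\mathbb Z$, and a measurable family of uniformly Lipschitz functions $H_\omega$.

\begin{theorem}\label{llt}
Assume {\rm(H)}, and let $\varphi$ be nonarithmetic. Let $a_n$ be regularly varying with index $a\in(0,1)$. Suppose that for a.e.\ $\omega$, under $m$, the variables $\bar S_n/a_n$ converge in distribution to a nonatomic law that does not depend on $\omega$. Then this law has a bounded continuous density $\mathfrak g$. For a.e.\ $\omega$ and every bounded interval $J$,
\begin{equation}\label{local}
a_n\,\nu(\bar S_n\in y+J)-|J|\,\mathfrak g(y/a_n)\longrightarrow0
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] for $\nu=m$, uniformly in $y\in\mathbb R$;
\item[(ii)] for $\nu=\mu_\omega$, uniformly in $y\in\mathbb R$, provided that $a<p_*-1$;
\item[(iii)] for $\nu=\mu_\omega$, uniformly over $|y-\kappa n|\ge\eta n$, for every $\eta>0$.
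\end{itemize}
The convergence hypothesis holds in Theorem~\ref{stable} if $\kappa\ne0$. It also holds in Theorem~\ref{clt}, where $\Sigma^2>0$ for every nonarithmetic $\varphi$.
\end{theorem}

\begin{remark}
For $\kappa\neq0$, part (iii) contains the whole central region $y=O(a_n)$. In Theorem~\ref{stable}, the condition in (ii) reads $\alpha<(\sqrt5-1)/2$, and this threshold is sharp. Indeed, by~\eqref{compare} and the ergodic theorem,
\[
\mu_\omega([0,z_n))\ge\sum_{j=1}^nu_{-j}z_{-j,n}\ge cn^{1-1/\alpha}
\]
for large $n$. By~\eqref{near0}, $S_n$ varies by $O(n^\ve)$ on $[0,z_n)$. So some unit interval has probability at least $n^{1-1/\alpha-\ve}$. This is much larger than $1/a_n$ when $\alpha>(\sqrt5-1)/2$.
\end{remark}

\subsection{Bounds for characteristic functions}

Fix $\xi\ne0$. For Lipschitz $W\colon[0,1]\to\mathbb C$, put
\[
\|W\|_k=\max\Big\{\|W\|_\infty,\frac{\Lip W}{\Lambda_k|\xi|}\Big\},\qquad\Theta_n(\xi)=\sup_{\|W\|_0\le1}\big|E_0[W(x_0)e^{i\xi S_n}]\big| .
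\]
To a set $\mathcal W$ of words $w_s\dots w_{t-1}$ ending with $1$ we associate the operator
\[
U^{\mathcal W}W=\sum_{w\in\mathcal W}P_s(w)\,e^{i\xi\Phi_w}\,W\circ G_w .
\]
For every bounded function $F$ of the process from time $t$ on,
\begin{equation}\label{markov}
E_s[W(x_s)e^{i\xi S_{s,t}}F;\,\mathcal W]=E_t[(U^{\mathcal W}W)(x_t)F].
\end{equation}
If $\|W\|_s\le1$, then~\eqref{LY} gives
\begin{equation}\label{norm}
\|U^{\mathcal W}W\|_\infty\le P_s(\mathcal W),\qquad\Lip U^{\mathcal W}W\le\tfrac34\Lambda_t|\xi|P_s(\mathcal W).
\end{equation}
We write $U_{s,t}$ when $\mathcal W$ consists of all such words, so that $P_s(\mathcal W)=u_{s,t}$. We say that $\omega$ has \emph{gain $\eta$ within time $L$} at the frequency $\xi$ if, for some $1\le j\le L$,
\[
\|U_{0,j}W\|_\infty\le u_{0,j}-\eta\qquad\text{whenever }\|W\|_0\le1 .
\]

\begin{lemma}\label{killing}
Let $\bP(\Omega_0)>0$. There is a finite measurable function $C(\omega)$ with the following property. If $\xi\neq0$, $\eta>0$ and $L\in\mathbb N$ are such that every point of $\Omega_0$ has gain $\eta$ within time $L$ at $\xi$, then
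\[
\Theta_n(\xi)\le C(\omega)\frac{L}{\eta n}\qquad(n\ge1).
\]
The function $C(\omega)$ and the exceptional null set do not depend on $\xi,\eta,L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{renewal}(b), we may shrink $\Omega_0$ so that $u_{s,0}\ge c$ on it for all $s\le0$. Call a time $k$ \emph{good} if $\sigma^k\omega\in\Omega_0$. Let $k_1$ be the first good time $\ge0$. Put $k_i'=k_i+j$, with $j\le L$ given by the gain at $\sigma^{k_i}\omega$, and let $k_{i+1}$ be the first good time $\ge k_i'$. Set
\[
\pi_i=\frac{\eta}{4u_{k_i,k_i'}}\le\frac14,\qquad\Pi_n=\prod_{i:\,k_i'\le n}\big(1-\pi_iI_{k_i}I_{k_i'}\big),\qquad\bar\Pi_n=E_0\Pi_n .
\]
By~\eqref{norm} and the gain, $U_{k_i,k_i'}$ has norm at most $(1-\pi_i)u_{k_i,k_i'}$ from $\|\cdot\|_{k_i}$ to $\|\cdot\|_{k_i'}$.

We first show that $\Theta_n(\xi)\le\bar\Pi_n$. Let $\mathcal T$ consist of $0$ and of all $k_i,k_i'$ with $k_i'\le n$. Split the expectation defining $\Theta_n$ according to the set $0=s_0<\dots<s_l$ of renewal times in $\mathcal T$. By~\eqref{markov}, this set contributes
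\[
E_{s_l}\big[(U^{\mathcal W_l}\cdots U^{\mathcal W_1}W)(x_{s_l})e^{i\xi S_{s_l,n}};\text{ no renewal time in $\mathcal T$ after }s_l\big].
\]
Here $\mathcal W_j$ consists of the words from $s_{j-1}$ to $s_j$ that end with $1$ and have no intermediate renewal time in $\mathcal T$. By~\eqref{norm}, each operator has norm at most the probability of its set of words. If $k_i$ and $k_i'$ are both renewal times, then they are consecutive in $\mathcal T$ and the operator between them is $U_{k_i,k_i'}$. So the contribution is at most the probability of the set times the value of $\Pi_n$ on it. This proves $\Theta_n(\xi)\le\bar\Pi_n$.

To estimate $\bar\Pi_n$, put $v_s=E_0[\Pi_sI_s]\le\bar\Pi_s$ and $\bar R_s=E_sR\le K_s$. Since $\Pi_k$ is nonincreasing, decomposing according to the last renewal time gives $\bar\Pi_k\le\sum_{s=0}^kv_sP_s(R>k-s)$. Hence
\begin{equation}\label{k1}
\sum_{k=0}^n\bar\Pi_k\le\sum_{s=0}^nv_s\bar R_s .
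\end{equation}
Next, $\bar\Pi_{k_i}-\bar\Pi_{k_i'}=\pi_iu_{k_i,k_i'}v_{k_i}=\eta v_{k_i}/4$, so
\begin{equation}\label{k2}
\sum_iv_{k_i}\le4/\eta .
\end{equation}
Given $s$, let $i$ be the least index with $k_i\ge s$. The product $\Pi_{k_i}$ has at most one more factor than $\Pi_s$. Hence
\begin{equation}\label{k3}
v_{k_i}\ge\tfrac34u_{s,k_i}v_s\ge\tfrac34cv_s .
\end{equation}

Let $\Omega_1$ be the set of $\omega$ such that $\bar R_0\le L_0$ and every interval $[l,2l]$ with $l\ge L_0$ contains a good time. By the ergodic theorem, $\bP(\Omega_1)\to1$ as $L_0\to\infty$. Fix $L_0$ with $\bE[\bar R_0;\Omega_1^c]<\frac12$. Replacing $L$ by $LL_0$, we may assume $L\ge L_0$.

If $\sigma^s\omega\in\Omega_1$, there is a good time in $[s+L,s+2L]$, while $k'_{i-1}<s+L$ if $i>1$. So $k_i\le s+2L$ in~\eqref{k3}. By~\eqref{k2} and~\eqref{k3}, these $s$ contribute at most $CL/\eta$ to the right side of~\eqref{k1}. For the other $s$, note that
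\[
C_0(\omega)=\sup_{n\ge0}\sum_{s=0}^{n-1}\big(\bar R_s\one_{\Omega_1^c}(\sigma^s\omega)-\tfrac12\big)
\]
is finite by the ergodic theorem. As $\bar\Pi_s$ decreases from $1$, summation by parts bounds their contribution by $C_0(\omega)+\frac12\sum_{s=0}^n\bar\Pi_s$. Thus~\eqref{k1} yields
\[
n\bar\Pi_n\le\sum_{k=0}^n\bar\Pi_k\le2C_0(\omega)+CL/\eta .
\]
Since $\eta\le1$, the lemma follows.
\end{proof}

We have two sources of gain. The first is a Liv\v sic-type argument with orbits homoclinic to the common fixed point $1$.

\begin{lemma}\label{large}
If $\varphi$ is nonarithmetic and $T<\infty$, then $\Theta_n(\xi)\le C(\omega)/(n\xi^2)$ for $0<|\xi|\le T$.
\end{lemma}

\begin{proof}
Define uniformly Lipschitz functions
\[
H_k(x)=\sum_{j\ge1}\big(\varphi_{k-j}(g_+^jx)-\varphi_{k-j}(1)\big).
\]
They satisfy
\begin{equation}\label{right}
H_0(g_+y)+\varphi_0(g_+y)-\varphi_0(1)-H_1(y)=0 .
\end{equation}
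For a word $e=e_0\dots e_{l-1}$, put
\[
\Delta_e(\omega)=H_0(G_e(1))+\Phi_e(1)-\sum_{k=0}^{l-1}\varphi_k(1).
\]
We claim that for every $\xi\ne0$ there is $e$ with $\bP(\xi\Delta_e\notin2\pi\mathbb Z)>0$. Suppose not. For a word $e$ placed at times $1,\dots,l$, and $y=G_e(1)$, we get from~\eqref{right} that
\[
H_0(g_0y)+\varphi_0(g_0y)-\varphi_0(1)-H_1(y)=\Delta_{\ell e}-\Delta_{1e}\in(2\pi/\xi)\mathbb Z .
\]
These points $y$ are dense, by~\eqref{lip} and because almost every orbit has infinitely many right letters. The left side is continuous in $y$, so it is constant. Together with~\eqref{right}, this gives~\eqref{arith}, a contradiction.

Fix $\xi_0\in\mathbb R$. By the claim, there are a word $e$, a set of positive measure on which $\Lambda_0$ is bounded, and $c>0$ such that on this set
\[
|e^{i\xi\Delta_e}-1|\ge4c|\xi|\qquad\text{for all $\xi$ in a neighborhood of }\xi_0 .
\]
For $\xi_0=0$, this uses only that some $\Delta_e$ is bounded and not a.e.\ zero.

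Let $l$ be the length of $e$. Consider the words $w=1^Le1^L$ and $w'=1^{2L+l}$, both starting at time $-L$. Their last $L$ letters agree, and $g_+^Lx\in[1-2^{-L},1]$. Hence, uniformly in $x$ and $\omega$,
\[
\Phi_w(x)-\Phi_{w'}(x)=\Delta_e+O(l2^{-L}).
\]
Let $\|W\|_{-L}\le1$, and put $b=W(G_wx)$ and $b'=W(G_{w'}x)$. Then $|b-b'|\le(1+L)2^{-L}\Lambda_0|\xi|$. For a large fixed $L$ we thus have, on our set,
\[
|e^{i\xi\Phi_w(x)}-e^{i\xi\Phi_{w'}(x)}|\ge3c|\xi|,\qquad|b-b'|\le\tfrac12c|\xi| .
\]
If $|b|\ge\frac12$, it follows that $|be^{i\xi\Phi_w}-b'e^{i\xi\Phi_{w'}}|\ge c|\xi|$. The parallelogram law then gives
\[
|be^{i\xi\Phi_w}+b'e^{i\xi\Phi_{w'}}|\le2-\tfrac14c^2\xi^2 .
\]
This also holds if $|b|<\frac12$, since $c|\xi|\le\frac12$.

By Lemma~\ref{cone}, both words have positive probability. Shrink the set so that these probabilities are bounded below. Its image under $\sigma^{-L}$ then has gain $c'\xi^2$ within time $2L+l$, for some $c'>0$ and all $\xi\ne0$ near $\xi_0$. Lemma~\ref{killing} and compactness of $[-T,T]$ finish the proof.
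\end{proof}

The second source of gain is the limit law itself. Let $L(\xi)=\min\{n:a_n\ge1/|\xi|\}$.

\begin{lemma}\label{smallfreq}
Under the hypotheses of Theorem~\ref{llt}, for every $T<\infty$ there is a finite measurable $C_T(\omega)$ such that $\Theta_n(\xi)\le C_T(\omega)L(\xi)/n$ for $0<|\xi|\le T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{large}, it suffices to treat small $\xi$. Choose $b$ such that the set
\[
\Omega'=\{\Lambda_0\le b,\text{ and }u_{s,0}\ge1/b\text{ for all }s\le0\}
\]
has positive measure. The distribution functions of $\bar S_j/a_j$ converge uniformly to a continuous one. For $\frac12\le|\tau|\le3$ and $|v|=1$, the set $\{x:|e^{i\tau x}-v|<\delta\}$ meets a given compact interval in boundedly many intervals of length $O(\delta)$. So there is $\delta>0$ such that, for a.e.\ $\omega$ and all large $j$,
\begin{equation}\label{spread}
P_0\big(|e^{i\tau S_j/a_j}-v|<\delta\big)\le\frac1{2b}\qquad\text{for all }\tfrac12\le|\tau|\le3,\ |v|=1 .
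\end{equation}
Let $\Omega_0$ be the set of $\omega\in\Omega'$ such that~\eqref{spread} holds for all $j\ge L_0$, and every interval $[l,2l]$ with $l\ge L_0$ contains some $j$ with $\sigma^j\omega\in\Omega'$. For large $L_0$ this set has positive measure.

Let $\xi$ be small and $\omega\in\Omega_0$. Take $j\in[L(\xi),2L(\xi)]$ with $\sigma^j\omega\in\Omega'$. Regular variation gives $\frac12\le a_j|\xi|\le3$. We have $u_{0,j}\ge1/b$, and $\operatorname{Re}(\bar ve^{i\xi S_j})=1-\frac12|e^{i\xi S_j}-v|^2$ for $|v|=1$. So~\eqref{spread} yields
\[
\big|E_0[e^{i\xi S_j}I_j]\big|\le u_{0,j}-\frac{\delta^2}{4b}.
\]
If $\|W\|_0\le1$, then $W$ and $U_{0,j}W$ both oscillate by at most $b|\xi|$. Moreover, $m(U_{0,j}W)=E_0[W(x_0)e^{i\xi S_j}I_j]$. Hence
\[
\|U_{0,j}W\|_\infty\le u_{0,j}-\frac{\delta^2}{4b}+2b|\xi| .
\]
For all small $\xi$, every point of $\Omega_0$ thus has gain $\delta^2/(8b)$ within time $2L(\xi)$. Apply Lemma~\ref{killing}.
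\end{proof}

\subsection{Proof of Theorem~\ref{llt}}

In the setting of Theorem~\ref{clt}, Lemma~\ref{large} with $\xi=\tau/\sqrt n$ gives $e^{-\Sigma^2\tau^2/2}\le C(\omega)\tau^{-2}$ for all $\tau\ne0$. So $\Sigma^2>0$, which proves the last assertion of the theorem.

Fix $1<\gamma<1/a$. The function $L(\xi)$ is regularly varying in $1/|\xi|$ with index $1/a$, and $L(1/a_n)\le n$. By Potter's bounds,
\begin{equation}\label{potter}
L(\tau/a_n)/n\le C|\tau|^{-\gamma}\qquad(1\le|\tau|\le Ta_n),
\end{equation}
with $C$ depending on $T$. By Lemma~\ref{smallfreq}, the limit law therefore has an integrable characteristic function. So $\mathfrak g$ exists, and it is bounded and uniformly continuous.

We use Fourier inversion in the classical way (see~\cite{St}). Choose continuous integrable functions $\psi^-\le\one_J\le\psi^+$, with $\int(\psi^+-\psi^-)$ as small as we like, whose Fourier transforms are supported in some $[-T,T]$ with $T\in\mathbb N$. Suppose that $\mathcal E_n$ are events satisfying
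\begin{equation}\label{events}
P^\nu(\mathcal E_n)\to1,\qquad\big|E^\nu[e^{i\xi S_n};\mathcal E_n]\big|\le C(\omega)L(\xi)/n\quad(0<|\xi|\le T).
\end{equation}
For $\psi=\psi^\pm$ we have
\[
a_nE^\nu[\psi(\bar S_n-y);\mathcal E_n]=\frac1{2\pi}\int_{|\tau|\le Ta_n}\hat\psi(\tau/a_n)\,e^{-i\tau y/a_n}\,E^\nu[e^{i\tau\bar S_n/a_n};\mathcal E_n]\,d\tau .
\]
By~\eqref{potter}, \eqref{events} and dominated convergence, this equals $\mathfrak g(y/a_n)\int\psi+o(1)$, uniformly in $y$. To prove~\eqref{local}, it is therefore enough to find events satisfying~\eqref{events} such that
\begin{equation}\label{left}
a_nP^\nu(\bar S_n\in y+J,\ \mathcal E_n^c)\to0
\end{equation}
uniformly over the stated range of $y$. For $\nu=m$, Lemma~\ref{smallfreq} lets us take $\mathcal E_n$ to be the whole space. This proves (i).

Let $\nu=\mu_\omega$, and fix $0<\delta<\frac13\bE u_0$. Choose $C_1$ with $\bP(C_T\le C_1)>1-\delta$. Let $\varrho$ be the first renewal time $k\ge1$ with $C_T(\sigma^k\omega)\le C_1$, and put $\mathcal E_n=\{\varrho\le(1-\delta)n\}$. Given $\varrho=k$ and the word $w$ before time $k$, we have $e^{i\xi S_k}=W(x_k)$ with $W=e^{i\xi\Phi_w}$. By~\eqref{LY}, $\|W\|_k\le1$. Lemma~\ref{smallfreq} at $\sigma^k\omega$ thus gives
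\[
\big|E^\nu[e^{i\xi S_n};\mathcal E_n]\big|\le C_1L(\xi)/(\delta n).
\]
By the ergodic theorem, for large $n$ the event $\mathcal E_n^c$ implies $I_1+\dots+I_n\le3\delta n$. By~\eqref{few}, $P^\nu(\mathcal E_n^c)=O(n^{\ve-\min\{p-1,1\}})$. This proves~\eqref{events}. If $a<p_*-1$, it also proves~\eqref{left}, and hence (ii).

For (iii), recall that the right letters are i.i.d. Outside an event of exponentially small probability, $\mathcal E_n^c$ therefore implies $\Gamma_{0,n}\le6\delta n/\theta$. By~\eqref{compare}, for each $\eta'>0$ there is $l$ such that $x_k>\eta'$ forces a right letter in $[k,k+l)$. So
\[
\sum_{k=0}^{n-1}x_k\le\eta'n+l(1+6\delta n/\theta).
\]
Also $\sum_{k=0}^{n-1}(\varphi_k(0)-\mu_k(\varphi_k))=\kappa n+o(n)$. Take $\eta'$ and then $\delta$ small enough. For large $n$ we get $|\bar S_n-\kappa n|\le\eta n/2$ on $\mathcal E_n^c$, outside the exponentially small event. This proves~\eqref{left} for $|y-\kappa n|\ge\eta n$. \qed

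\subsection{Independent and rapidly mixing parameters}

We call $(\beta_k)$ \emph{rapidly mixing} if its strong mixing coefficients decay faster than every power. This includes i.i.d.\ sequences.

\begin{theorem}\label{mixing}
Let $(\beta_k)$ be rapidly mixing with $0<\alpha<1$, and let $\varphi_\omega=\varphi$ be a fixed Lipschitz function. Put $\bar\varphi=\bE\mu_\omega(\varphi)$, so that $\kappa=\varphi(0)-\bar\varphi$. Then {\rm(E)} holds, and so do the following.
\begin{itemize}
\item[(i)] If $\alpha>1/2$, then Theorem~\ref{stable} holds with $S_n-n\bar\varphi$ in place of $\bar S_n$. Integration over $\omega$ gives the annealed stable law.
\item[(ii)] If $\kappa=0$, then~\eqref{V} holds.
\item[(iii)] If neither $\beta$ nor $\varphi$ is constant, then $\varphi$ is nonarithmetic.
\end{itemize}
Consequently, if $\beta$ is not a.e.\ constant, every nonconstant Lipschitz $\varphi$ satisfies a nondegenerate quenched functional limit theorem and the conclusions of Theorem~\ref{llt}. The limit is that of Theorem~\ref{clt} if $\alpha<1/2$ or $\kappa=0$, and that of Theorem~\ref{stable} otherwise.
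\end{theorem}

\begin{proof}
Let $r$ be even. A centered stationary rapidly mixing sequence $(V_i)$ satisfies
\begin{equation}\label{rio}
\|V_1+\dots+V_n\|_r\le C\sqrt n\,\|V_1\|_{2r},
\end{equation}
where $C$ depends only on $r$ and on a bound for the mixing coefficients~\cite[Theorem 2.2]{Rio}. We also note that if $\|F_n\|_r\le C_rn^b$ for all $r$ and $n$, then $|F_n|\le Kn^{b+\ve}$. This follows by summing the $r$-th moments of $n^{-b-\ve}F_n$ for $r>1/\ve$.

The left side in (E) is at most
\[
\Lip f\int_\alpha^B\Big|\frac1n\sum_{k=0}^{n-1}\one_{\{\beta_k\le\gamma\}}-\bP(\beta\le\gamma)\Big|\,d\gamma .
\]
By~\eqref{rio} and Minkowski's inequality, the integral has $L^r$ norm $O(n^{-1/2})$. This gives (E).

Put $b=\max\{\frac12,\delta_*+1-p\}$. The quantity $\chi_{s,t}$ depends only on $\beta_s,\dots,\beta_{t-1}$. By Lemma~\ref{center},
\[
V^{(l)}=\chi_{0,2^{l+1}}-\chi_{0,2^l}-\chi_{2^l,2^{l+1}}
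\]
has all its $L^r$ norms of order $2^{l(b+\ve)}$. We have
\[
\chi_{0,2^L}=2^Lm(\varphi)+\sum_{l=0}^{L-1}\ \sum_{0\le i<2^{L-l-1}}V^{(l)}\circ\sigma^{i2^{l+1}}.
\]
The terms of each inner sum depend on consecutive disjoint stretches of parameters. So~\eqref{rio} applies with a constant independent of $l$, and $\|\chi_{0,n}-\bE\chi_{0,n}\|_r\le Cn^{b+\ve}$ for $n=2^L$. By Lemmas~\ref{corrector} and~\ref{center}, the same bound holds for $A_n-n\bar\varphi$. It extends to all $n$ by binary expansion and stationarity. Using Lemma~\ref{center} again, we obtain
\begin{equation}\label{fluct}
|A_n-n\bar\varphi|+|\mu_\omega(S_n)-n\bar\varphi|\le Kn^{b+\ve}.
\end{equation}
If $\alpha>1/2$ and $p$ is close to $1/\alpha$, then $b<\alpha$. This proves (i). If $\kappa=0$, then~\eqref{fluct} gives $\delta_*\le b$. Since $p>1$, this forces $\delta_*\le b=\frac12$. Now~\eqref{fluct} is~\eqref{V} with $\delta=\frac12+\ve$, which proves (ii).

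For (iii), which does not use mixing, suppose that~\eqref{arith} holds. Normalize so that $H_\omega(1)=0$. On the right branch,~\eqref{arith} reads $H_{k+1}=H_k\circ g_++\varphi\circ g_+-\varphi(1)$. Iterating and using the uniform Lipschitz bound, we get
\[
H_\omega=H:=\sum_{j\ge1}\big(\varphi\circ g_+^j-\varphi(1)\big).
\]
So $\varphi+H-H\circ T_\gamma$ is constant on $[0,\frac12)$ for at least two values $\gamma=\gamma_1<\gamma_2$. Subtracting and evaluating at $0$ gives $H\circ T_{\gamma_1}=H\circ T_{\gamma_2}$ on $[0,\frac12)$. Thus $H$ is invariant under the map $T_{\gamma_2}(x)\mapsto T_{\gamma_1}(x)$. This map moves every point of $(0,1)$ to the right, so its orbits converge to $1$. Hence $H=0$. By~\eqref{arith}, $\varphi$ is constant on each branch, and by continuity it is constant.
\end{proof}

\section{Appendix A}

\begin{proof}[Proof of Lemma~\ref{renewal}]
(a) If $R>n$, then for some $i\le\Gamma$ the $i$-th excursion starts by time $s+n$ and is longer than $n/(2i^2)$. An excursion starting at $k$ is longer than $x$ with conditional probability at most $\theta^{-1}z_{k,k+\lfloor x\rfloor}$. By (H) and~\eqref{temper},
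\[
P_s(R>n)\le K_sn^\ve\sum_{i\ge1}(1-\theta)^{i-1}\big(n/(2i^2)\big)^{-p}.
\]

(b) Let $s\le t$ and $0<\eta<\frac12$. If $x_t\le\eta$ and the current excursion began at $k$, then $x_k\le\min\{\eta,z_{k,t}\}$. So
\[
P_s(x_t\le\eta)\le\theta^{-1}\sum_{k\le t}\min\{\eta,z_{k,t}\}\le K_t\eta^{1-1/p}.
\]
We can therefore choose $\eta=\eta(\sigma^t\omega)$, with $1/\eta$ moderate, such that $f=\cL_{s,t}1$ has mass at least $\frac12$ on $[\eta,1]$. Since $f\in\cC$, we get $f(\eta)\ge\frac12$ and $f(1)\ge\frac12\eta^{1+B}$. Hence $u_{s,t+1}=\theta\int_{1/2}^1f\,dm\ge\frac14\theta\eta^{1+B}$.

(c) We use the alternating coupling of renewal theory (see~\cite{Li}). Take $s=0$ and $t=n\ge2$. Put $\bar K=\max_{0\le k\le n}K_k\le Kn^\ve$, where the maximum is taken for a function satisfying (a) and (b). Run two independent processes with laws $P_0$ and $P_1$. Let $t_0=0$ and $t_1=1$. Let $t_{i+1}$ be the first renewal time $\ge t_i$ of the process used to define $t_{i-1}$. Put $d_i=t_i-t_{i-1}$. Stop when $d_i=0$ (success) or $t_i>n$, and set all later $d_j$ equal to $0$.

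Each process is revealed only up to its latest chosen renewal time. So by (b), each step succeeds with conditional probability at least $1/\bar K$. Decomposing according to the last renewal time before $t_i$, part (a) gives, for integers $x\ge0$,
\begin{equation}\label{over}
P(d_{i+1}>x\mid t_0,\dots,t_i)\le\bar K\sum_{j=1}^{d_i}(x+j)^{-p}.
\end{equation}
Let $b=\max\{2-p,\frac12\}<1$. Summation over $x$ and Jensen's inequality give $Ed_{i+1}\le C\bar K(Ed_i)^b$. Since $d_1=1$, we get $Ed_i\le(C\bar K)^{1/(1-b)}$ for all $i$. Substituting this into~\eqref{over} yields $P(d_i>x)\le C\bar K^Cx^{-p}$ for all $i$ and $x>0$.

If there is no success, then either $L$ steps are made and all fail, or some $d_i$ with $i\le L+1$ exceeds $n/(L+1)$. For $L=\lceil p\bar K\log n\rceil$, the probability of this is at most
\[
(1-1/\bar K)^L+C\bar K^C(L+1)^{1+p}n^{-p}\le Kn^{-p+\ve}.
\]
Given success at a time $k\le n$, the point $x_n$ has density $\cL_{k,n}1$ in both processes. So $\|\cL_{0,n}1-\cL_{1,n}1\|_{L^1(m)}$ is at most twice the probability of no success.
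\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Proposition~\ref{zasym}]
As $x\to0$, the law of $\beta$ weighted by $(2x)^\beta/D(x)$ converges to the point mass at $\alpha$. So $D(bx)/D(x)\to b^\alpha$ for $b>0$. Thus $D$ is regularly varying at $0$ with index $\alpha$, and $q$ is regularly varying with index $-1/\alpha$. By Karamata's theorem,
\[
F(x):=\int_x^{1/2}\frac{dy}{yD(y)}\sim\frac1{\alpha D(x)}\qquad(x\to0).
\]

Let $K$ be as in (E). By~\eqref{temper}, there is a moderate $n_0(\omega)$ such that $\max_{0\le k\le n}K_k\le n^\ve$ for $n\ge n_0(\omega)$. We consider only such $n$. All the terms $o(1)$ below are then uniform in $\omega$.

Put $y_j=z_{j,n}$, so that $y_{j+1}=y_j(1+(2y_j)^{\beta_j})$. Let $l=\lfloor n^{\alpha/(4B)}\rfloor$, and let $0\le j\le n-\sqrt n-l$. By~\eqref{compare}, $(2y_i)^{\beta_i}\le Cn^{-\alpha/(2B)}$ for $j\le i<j+l$. Hence $y_{j+l}/y_j=1+o(1)$, and
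\[
\log\frac{y_{j+l}}{y_j}=(1+o(1))\sum_{i=j}^{j+l-1}(2y_j)^{\beta_i}.
\]
On $[\alpha,B]$, the function $\gamma\mapsto(2y_j)^\gamma$ has Lipschitz constant at most $(2y_j)^\alpha|\log2y_j|$. Since $y_j\ge cn^{-1/\alpha}$, this is at most $n^\ve D(y_j)$ for large $n$. By (E), the last sum is
\[
lD(y_j)\big(1+O(n^{2\ve}l^{-\delta})\big)=lD(y_j)(1+o(1)),
\]
provided that $\ve$ was chosen small enough. As $D(y)=(1+o(1))D(y_j)$ on $[y_j,y_{j+l}]$, we obtain
\[
F(y_j)-F(y_{j+l})=(1+o(1))\,l .
\]

Sum this over consecutive multiples of $l$, ending at the largest multiple $j_*\le n-\sqrt n$. By~\eqref{compare}, $F(y_{j_*})\le F(cn^{-1/(2\alpha)})=o(n)$. Hence $F(z_n)=(1+o(1))n$, that is, $\alpha nD(z_n)\to1$. By regular variation, $z_n/q(n)\to1$.

By uniformity, $z_n\le2q(n)$ for all $n\ge n_1(\omega):=n_0(\omega)+C$. For smaller $n$ we have $z_n\le1\le q(n)/q(n_1)$. The function $1/q(n_1)$ is moderate, so $z_n\le Kq(n)$. Thus (H) holds for all $p<1/\alpha$, and~\eqref{compare} gives $p_*=1/\alpha$.
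\end{proof}

\end{document}
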